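\documentclass[11pt,letterpaper]{article}
\usepackage{fullpage}
\usepackage{amsfonts,amsthm,amsmath}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\ALG}{\mathsf{ALG}}
\newcommand{\OPT}{\mathsf{OPT}}
\newcommand{\cost}{\mathsf{cost}}
\newcommand{\Ex}[1]{\mathbb{E}\left[#1\right]}

\title{A Short Proof of the Lower Bounds for\\ Weighted Paging with Predictions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In this paper, we give a short proof of a theorem of Jiang, Panigrahi, and Sun
(ICALP 2020): for weighted paging with cache size $k$, the competitive ratio is
$\Omega(k)$ for deterministic algorithms and $\Omega(\log k)$ for randomized
algorithms, even if each request reveals when the same page will next be
requested. One input construction serves for both bounds. The randomized bound
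then follows from a greedy offline strategy and a single probability estimate,
with no recursive construction, no phases, and no recurrence to solve.
\end{abstract}

\section{Introduction}

In weighted paging, requests for pages arrive one at a time and are served from
a cache with $k$ slots. A requested page that is absent must be fetched, at a
cost equal to its weight, and the algorithm chooses which page to give up for
it. The optimal competitive ratio is $k$ for deterministic algorithms and
$\Theta(\log k)$ for randomized ones \cite{ST85,FKLMSY91,CKPV91,BBN12}.

When all weights are equal, a little information about the future removes these
losses. An algorithm that knows the next request time of each page can follow
Belady's rule \cite{Bel66}, which is optimal. Jiang, Panigrahi, and Sun
\cite{JPS20} proved that with general weights, the same information leaves both
ratios unchanged up to constants. This is the central lower bound of their
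paper, and their lower bounds for erroneous predictions are derived from it. Its
proof there takes twelve lemmas and a proposition. Our purpose is to prove it
more simply.

\subsection{Overview of the model and our results}

In the \emph{per-request prediction} (PRP) model, every request comes with the
exact time step of the next request for the same page, or with $\infty$ if there
is none. An algorithm $\ALG$ is \emph{$\rho$-competitive} if
$\Ex{\cost(\ALG)}\le\rho\cdot\OPT+b$ on every input. Here $\OPT$ is the optimal
offline cost, $b$ does not depend on the request sequence, and the adversary is
oblivious. We charge for fetches. Charging for evictions, as in \cite{JPS20},
changes any cost by at most the total weight of the pages, which $b$ absorbs.

We prove Theorem~1.1 of \cite{JPS20} in full, with explicit constants.

\begin{theorem}\label{thm:main}
Consider weighted paging with PRP, a cache of size $k$, and $k+1$ pages of
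weights $1,2,4,\dots,2^k$. The competitive ratio of every deterministic
algorithm is at least $k/3$, and that of every randomized algorithm is at least
$\frac14\lfloor\log_8k\rfloor$.
\end{theorem}

The proof is self-contained. We do not revisit the results of \cite{JPS20} on
other prediction models.

\subsection{Related work}

Lykouris and Vassilvitskii \cite{LV18} introduced next-request predictions for
unweighted paging. For weighted paging we know of two proofs of the randomized
lower bound, and we borrow from both.

From Jiang et al.\ \cite{JPS20} we take the geometric weights, the blocks of
requests, the geometric distribution of block levels, the bound on the online
cost of a block, and the $k$ offline strategies of the deterministic case.
(Averaging over $k$ offline strategies goes back to Manasse, McGeoch, and
Sleator \cite{MMS90}.) Most of their proof deals with two further matters. To
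keep the predictions correct, they sometimes force larger ``irregular'' blocks,
which must be counted and paid for. To bound the optimum, they define a
hierarchy of phases and analyze a recurrence for the expected length of a phase.
Lemma~\ref{lem:input} makes the first unnecessary, and Lemma~\ref{lem:greedy}
with Proposition~\ref{prop:bad} replaces the second.

Antoniadis et al.\ \cite{ACEPS20} proved the randomized bound independently.
They build a random input recursively, one weight at a time, and track the
online and offline costs through an induction. The idea of placing requests in
nested time intervals, which we use in Lemma~\ref{lem:input}, appears in their
construction. Without predictions, a logarithmic bound for rapidly growing
distances is due to Karloff, Rabani, and Ravid \cite{KRR94}. Bansal et al.\
\cite{BCKPV22} gave PRP algorithms whose ratios depend only on the number of
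distinct weights, so any proof must use many weights.

\paragraph*{Remark}
The offline strategy in Lemma~\ref{lem:greedy} is essentially the
\emph{Threshold Belady} rule of Chawla and Christou \cite{CC26}: evict a page
whose next request is logarithmically further away than usual, and fall back on
two fixed pages if there is none. They use it for an upper bound, showing that
PRP gives a constant ratio when pages arrive as independent Poisson processes.
We use it for a lower bound, on inputs where the requests for different pages
are dependent and the predictions do not reveal which page the rule would pick.

\paragraph*{Roadmap}
Section~\ref{sec:prp} begins with the input construction. The two halves of
Theorem~\ref{thm:main} are proved in Sections~\ref{sec:det} and~\ref{sec:rand}.

\section{The Per-Request Prediction Model (PRP)}\label{sec:prp}

The pages are $a_0,\dots,a_k$, and $a_i$ has weight $2^i$. A \emph{block of
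level $\ell$} is a run of requests for $a_0$, then a run for $a_1$, and so on up
to a run for $a_\ell$, where every run is nonempty. We would like to choose the
level of each block freely, without earlier predictions giving it away.

The obstacle is that a heavy page has been promised for a certain time, and low
blocks might use up all the time before it. But time can be subdivided. If the
light pages are always rescheduled strictly before the next heavier page, then
any number of low blocks will fit. A prediction then tells the algorithm when a
page will return, but not how many blocks will come first.

\begin{lemma}\label{lem:input}
Fix $m\ge1$. To each sequence $(\ell_1,\dots,\ell_m)\in\{0,\dots,k\}^m$ we can
assign an input, consisting of blocks of levels $\ell_1,\dots,\ell_m$ and a
closing block of level $k$, with the following property. For every $t\le m$, the
requests in the first $t$ blocks and their correct predictions depend only on
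$\ell_1,\dots,\ell_t$.
\end{lemma}

\begin{proof}
We first allow rational times. We maintain numbers $u_0<u_1<\dots<u_{k+1}$,
initially $u_i=i$. For $i\le k$, page $a_i$ is due at time $u_i$, and $u_{k+1}$
marks the end of the input. A block of level $\ell$ is generated as follows:
\begin{enumerate}
\item For $i=0,\dots,\ell$, request $a_i$ at time $u_i$.
\item Replace $u_0,\dots,u_\ell$ by the $\ell+1$ points, in increasing order,
that cut the interval $(u_\ell,u_{\ell+1})$ into $\ell+2$ equal parts.
\end{enumerate}
After Step~2, the $u_i$ are still increasing and are later than all requests
made so far. The closing block performs only Step~1. Hence each page is next
requested exactly when it is due.

Whatever the levels are, all these times are multiples of $1/N$, where
$N=((k+2)!)^m$. Take the multiples of $1/N$ in $[0,k+1)$ as the time steps, and
at each unused step repeat the preceding request. This turns every request into
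a run, with each block ending just before the new $u_0$.

The requests of block $t$ are determined by $\ell_t$ and the due times before
and after that block. The correct prediction on such a request for $a_i$ is the
following time step if the run continues, and the new $u_i$ otherwise. All of
this depends only on $\ell_1,\dots,\ell_t$.
\end{proof}

Now fix an online algorithm $\ALG$. Since there are $k+1$ pages, at least one is
absent from its cache once the first $t-1$ blocks have been served. Let $h_t$ be
the smallest index of such a page. By Lemma~\ref{lem:input}, $h_t$ depends only
on $\ell_1,\dots,\ell_{t-1}$ and the random bits of $\ALG$. Moreover,
\begin{equation}\label{eq:online}
\text{if $\ell_t\ge h_t$, then $\ALG$ pays at least $2^{h_t}$ during block $t$.}
\end{equation}

Our offline strategies keep all pages but one in the cache, and we call the
missing page the \emph{hole}. They may move the hole between any two requests,
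since postponing a fetch until it is needed never costs more. Each time the hole
is placed on $a_i$ we charge $2^i$, which pays for fetching $a_i$ back. Filling
the cache initially and serving the closing block cost $O_k(1)$, meaning an
amount bounded in terms of $k$ alone.

\subsection{Deterministic Lower Bound}\label{sec:det}

\begin{theorem}\label{thm:det}
If a deterministic algorithm with PRP is $\rho$-competitive on $a_0,\dots,a_k$,
then $\rho\ge k/3$.
\end{theorem}

\begin{proof}
Choose $\ell_t=h_t$ for $t=1,\dots,m$ in turn. By \eqref{eq:online}, we have
$\cost(\ALG)\ge\sum_t2^{\ell_t}\ge m$.

For $1\le i\le k$, consider the offline strategy that keeps the hole on $a_i$,
except during runs of $a_i$, when it moves the hole to $a_0$. It is charged
$2^i+1$ for each block of level at least $i$. Summing over these $k$ strategies,
\[
k\cdot\OPT\le\sum_{t=1}^m\sum_{i=1}^{\ell_t}(2^i+1)+O_k(1)
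\le3\sum_{t=1}^m2^{\ell_t}+O_k(1)\le3\cdot\cost(\ALG)+O_k(1).
\]
Since $\cost(\ALG)\to\infty$ as $m\to\infty$, this forces $\rho\ge k/3$.
\end{proof}

\subsection{Randomized Lower Bound}\label{sec:rand}

\begin{theorem}\label{thm:rand}
If a randomized algorithm with PRP is $\rho$-competitive on $a_0,\dots,a_k$,
then $\rho\ge\frac14\lfloor\log_8k\rfloor$.
\end{theorem}

We may assume $k\ge8$, so that $L=\lfloor\log_8k\rfloor\ge1$. Draw an infinite
sequence of independent levels $\ell_1,\ell_2,\ldots\in\{0,\dots,k\}$ with
\[
\Pr[\ell_t\ge i]=2^{-i}\qquad(0\le i\le k),
\]
and apply Lemma~\ref{lem:input} to the first $m$ of them.

Page $a_i$ has weight $2^i$ and appears in one block out of $2^i$ on average, so
to the online algorithm every hole costs $1$ per block. However, at almost every
moment some page is about to stay away $L$ times longer than usual. The offline
algorithm can put its hole there and pay only $1/L$ per block.

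Formally, call an index $t$ \emph{good} if, for some $i\in\{1,\dots,k\}$, the
$L2^i$ consecutive levels starting with $\ell_t$ are all less than $i$.
Otherwise, call $t$ \emph{bad}.

\begin{lemma}\label{lem:greedy}
If $B$ is the number of bad indices in $\{1,\dots,m\}$, then
$\OPT\le m/L+3B+O_k(1)$.
\end{lemma}

\begin{proof}
Repeat the following, where $t\le m$ is the first block not yet served.
\begin{enumerate}
\item If $t$ is good because of $i$, place the hole on $a_i$ and serve the next
$L2^i$ blocks, none of which requests $a_i$. Stop early if block $m$ has been
served. The charge is $2^i$, which is $1/L$ per block unless we stop early. That
happens at most once and costs at most $2^k$.
\item If $t$ is bad, serve block $t$ with the hole on $a_1$ during the run of
$a_0$, and on $a_0$ afterwards. The charge is at most $3$.\qedhere
\end{enumerate}
\end{proof}

It remains to show that bad indices are rare.

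\begin{proposition}\label{prop:bad}
Each index $t$ is bad with probability at most $1/L$.
\end{proposition}

We first deduce the theorem, and then prove the proposition.

\begin{proof}[Proof of Theorem~\ref{thm:rand}]
The level $\ell_t$ is independent of $h_t$. So by \eqref{eq:online}, the
expected cost of $\ALG$ in block $t$, given $h_t$, is at least
$2^{-h_t}\cdot2^{h_t}=1$. On the other hand, Lemma~\ref{lem:greedy} and
Proposition~\ref{prop:bad} give $\Ex{\OPT}\le4m/L+O_k(1)$. Averaging the
competitive guarantee over the random input, we get
\[
m\le\Ex{\cost(\ALG)}\le\rho\left(\frac{4m}{L}+O_k(1)\right)+b.
\]
Letting $m\to\infty$ yields $\rho\ge L/4$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:bad}]
Let $\tau_i$ be the first index $s\ge t$ with $\ell_s\ge i$. These indices are
finite almost surely, and $t=\tau_0\le\tau_1\le\dots\le\tau_k$. For
$1\le i\le k$, let $E_i$ be the event that $\tau_i>\tau_{i-1}+L2^i$. If any
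$E_i$ occurs, then $t$ is good.

Condition on the values of $\tau_0,\dots,\tau_{i-1}$, and write $s=\tau_{i-1}$.
This determines $E_1,\dots,E_{i-1}$. About $\ell_s$ it says only that
$\ell_s\ge i-1$, and about later levels it says nothing. Now $E_i$ occurs
exactly when $\ell_s=i-1$ and the next $L2^i$ levels are less than $i$. Its
conditional probability is therefore
\[
\tfrac12\left(1-2^{-i}\right)^{L2^i}\ \ge\ \tfrac12\cdot4^{-L}\ =:\ q,
\]
because $(1-2^{-i})^{2^{i-1}}\ge\frac12$ by Bernoulli's inequality. Hence, using
$k\ge8^L$,
\[
\Pr[\text{$t$ is bad}]\le(1-q)^k\le\frac1{qk}\le\frac2{2^L}\le\frac1L.\qedhere
\]
\end{proof}

Theorems~\ref{thm:det} and~\ref{thm:rand} together prove Theorem~\ref{thm:main}.

\section{Conclusion}

In this paper, we derived both PRP lower bounds for weighted paging from one
construction. Subdividing time lets the adversary choose every block freely.
After that, the deterministic bound is an averaging argument, and the randomized
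bound says that one of $k$ pages is likely to be unusually late. The price is
that our inputs have length exponential in the number of blocks, whereas those
of \cite{JPS20} have linear length for fixed $k$. This has no effect on the
competitive ratio, which does not depend on the length of the input.

\end{document}
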